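\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Reconstruction of hypermatrices from\\ subhypermatrices of order $n^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must $k$ be for the multiset of subhypermatrices of order $k$ to determine a $d$-dimensional binary hypermatrix of order $n$? The known upper bounds are $O(n^{1/2})$ for sequences, $O(n^{2/3})$ for matrices and $O_d(n^{d/(d+1)})$ in general, and Zhong and Zhang asked whether some exponent less than $1$ works in all dimensions. We prove that $k=\sqrt n\,(\log n)^{O(d)}$ suffices, even if only principal subhypermatrices are given. Thus in every fixed dimension the exponent is at most $1/2$, the best exponent known for sequences. The bound also holds for a weighted version of the problem, in which slices may have any real thickness at least $1$, and for that version the exponent $1/2$ is optimal.
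\end{abstract}

\section{Introduction}

The \emph{$k$-deck} of a binary sequence records every subsequence of length $k$ together with its multiplicity. Let $\kappa(n)$ be the least $k$ for which no two sequences of length $n$ share a $k$-deck. The study of $\kappa(n)$ goes back to Kalashnik \cite{Kal} in 1973; see \cite{MMSSS,Scott} for early bounds. Krasikov and Roditty \cite{KR} proved in 1997 that $\kappa(n)=O(\sqrt n)$, and Foster and Krasikov \cite{FK} lowered the constant. In the other direction, Dud\'{\i}k and Schulman \cite{DS} proved that $\kappa(n)\geq\exp(\Omega(\sqrt{\ln n}))$. These are still the best bounds known \cite{AAH}.

In 2009, K\'os, Ligeti and Sziklai \cite{KLS} showed that an $n\times n$ matrix is determined by its submatrices of order $O(n^{2/3})$, and also by its principal submatrices of that order. For general $d$, call a map $A:[n]^d\to\{0,1\}$ an \emph{$n^{\times d}$-hypermatrix}, where $[n]=\{1,\ldots,n\}$. Its \emph{$k$-deck} $\M_k(A)$ is the multiset of its restrictions to $S_1\times\cdots\times S_d$, where the $S_j$ run over the $k$-subsets of $[n]$ and are relabelled increasingly by $[k]$. Its \emph{principal $k$-deck} $\M_k^{\mathrm p}(A)$ keeps only the restrictions with $S_1=\cdots=S_d$. Let $\kappa_d(n)$ and $\kappa_d^{\mathrm p}(n)$ be the least $k$ for which $\M_k$ and $\M_k^{\mathrm p}$, respectively, are injective. In 2024, Zhong and Zhang \cite{ZZ} proved that
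\[
\kappa_d(n),\ \kappa_d^{\mathrm p}(n)\leq d^{\frac32 d}\,n^{\frac{d}{d+1}}
\]
for fixed $d\geq3$ and large $n$. They asked whether there is an absolute constant $\alpha<1$ such that both quantities are $O_d(n^\alpha)$ \cite[Problem 1]{ZZ}, and they returned to this question in \cite{ZZ2}. We are not aware of any later improvement of the exponent, for any $d\geq2$. Our main result shows that every $\alpha>1/2$ works. Throughout, $\log$ is the logarithm to base $2$.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that for all $d\geq2$ and $n\geq4$,
\[
\kappa_d(n),\ \kappa_d^{\mathrm p}(n)\leq\sqrt n\,(\log n)^{Cd}.
\]
\end{theorem}

The bound is $n^{1/2+o(1)}$ as long as $d=o(\log n/\log\log n)$. Hypermatrices that depend on one coordinate only show that $\kappa_d(n),\kappa_d^{\mathrm p}(n)\geq\kappa(n)$. So an exponent below $1/2$ in any dimension would improve the bound of Krasikov and Roditty for sequences.

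We deduce Theorem~\ref{thm-main} from a more general statement, whose exponent we can determine exactly. A \emph{grid} on $[0,n)^d$ is a choice, in each of the $d$ directions, of a partition of $[0,n)$ into intervals $[h,h')$ of length at least $1$. A \emph{weighted hypermatrix} on the grid is a map $A:[0,n)^d\to\{0,1\}$ that is constant on each cell. Ordinary hypermatrices correspond to the grid of unit cubes. In each direction $j$, draw $k$ independent uniform points of $[0,n)$ and sort them as $t_{j,1}<\cdots<t_{j,k}$. The \emph{sampled $k$-deck} $\M_k^*(A)$ is the distribution of the random $k^{\times d}$-hypermatrix $(A(t_{1,u_1},\ldots,t_{d,u_d}))_{u\in[k]^d}$.

\begin{theorem}\label{thm-weighted}
There is an absolute constant $C$ such that the following hold for all $d\geq1$ and $n\geq4$.
\begin{itemize}
\item[(a)] If $k\geq\sqrt n\,(\log n)^{Cd}$, then distinct weighted hypermatrices on the same grid have distinct sampled $k$-decks.
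\item[(b)] If $k\leq\sqrt n-1$, then on some grid two distinct weighted hypermatrices have the same sampled $k$-deck.
\end{itemize}
\end{theorem}

Part (b) is a translation of a known identity from quantum control, discovered by Uhrig \cite{Uhrig} and proved in general by Yang and Liu \cite{YL}.

The proofs in \cite{KR,KLS,ZZ} use only the entrywise sum of the deck, which is linear in $A$. By a counting argument, this sum cannot give an exponent below $d/(d+1)$ \cite{KLS,ZZ}. We therefore work with nonlinear functions of the deck. Let $t_1,\ldots,t_k$ be independent uniform points of $[0,n)$, and let $\sigma$ be their relative order. A \emph{statistic of size $k$ and degree $l$} is a functional
\[
\Psi(w)=\E\,\psi_\sigma\big(w(t_1),\ldots,w(t_k)\big)
\]
of a bounded function $w:[0,n)\to\bbR$, where each $\psi_\sigma$ is a real polynomial of total degree at most $l$. All functions in this paper are measurable. Most of our work goes into the following one-dimensional result.

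\begin{theorem}\label{thm-stat}
There is an absolute constant $c\geq2$ with the following property. Let $n\geq4$ and $H\geq\log n$. Suppose that $f,g:[0,n)\to[-1,1]$ agree on $[0,h)$, where $0\leq h\leq n-1$, and that on $[h,h+1)$ the difference $f-g$ is a constant of absolute value at least $e^{-H}$. Then there is a statistic $\Psi$ such that
\begin{itemize}
\item[(a)] $|\Psi(w)|\leq1$ for all $w:[0,n)\to[-1,1]$, and $|\Psi(f)-\Psi(g)|\geq\exp(-H(\log n)^c)$;
\item[(b)] $\Psi$ has size at most $\sqrt n\,H^5(\log n)^c$ and degree at most $(\log n)^2$.
\end{itemize}
\end{theorem}

Both the hypothesis and the conclusion describe bounded real quantities separated by a gap. Hence the theorem can be applied in one direction after another, at a polylogarithmic cost each time. The passage to the first slice on which two hypermatrices differ also appears in the dimension reduction of \cite{ZZ2}.

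The strategy behind Theorem~\ref{thm-stat} comes from the quasipolynomial trace reconstruction of binary strings by Burudgunte, Valiant and Wang \cite{BVW}; see \cite{OAI} for a sharper sample bound. We take three ideas from \cite{BVW}: the scale around the first discrepancy is squared about $\log\log n$ times; a difference that starts abruptly has few very small Fourier coefficients; and products of a few local statistics carry the difference to the next scale. We carry out these ideas for real-valued functions with Gaussian windows, and show that each window can be read from a deck of order about $\sqrt n$. The proof does not rely on any result of \cite{BVW,OAI}.

Section~\ref{sec-sampling} derives Theorems~\ref{thm-main} and~\ref{thm-weighted}(a) from Theorem~\ref{thm-stat}. The statistic $\Psi$ is outlined in Section~\ref{sec-sketch}, built in Section~\ref{sec-con} and analysed in Section~\ref{sec-proof}. Section~\ref{sec-lower} proves Theorem~\ref{thm-weighted}(b), and Section~\ref{sec-conclusion} discusses open problems and general shapes. We do not optimize the absolute constants.

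\section{The sampling method}\label{sec-sampling}

We first show that both kinds of decks determine the sampled deck. This rests on one observation. Let $K\leq n$, let $X$ be uniform in $[n]^K$, and let $S$ be a uniformly chosen $K$-subset of $[n]$ containing $X_1,\ldots,X_K$. Let $Y_i\in[K]$ be the rank of $X_i$ in $S$. If $s$ is a $K$-subset and $y\in[K]^K$ has exactly $r$ distinct entries, then
\begin{equation}\label{eq-couple}
\Pr(S=s,\ Y=y)=n^{-K}\binom{n-r}{K-r}^{-1}.
\end{equation}
This does not depend on $s$. So $S$ is a uniform $K$-subset, and it is independent of $Y$.

\subsection{The nonsymmetric case}

\begin{lemma}\label{lem-nonsym}
If $A$ is an $n^{\times d}$-hypermatrix and $k\leq n$, then $\M_k(A)$ determines $\M_k^*(A)$.
\end{lemma}

\begin{proof}
On the unit grid a sample $t$ matters only through the index $\lfloor t\rfloor+1$, which is uniform in $[n]$. Apply Eq.~\eqref{eq-couple} with $K=k$ in each direction separately. It shows that $\M_k^*(A)$ is the distribution of the following object. Take a uniform element of $\M_k(A)$, and in direction $j$ list its slices according to the sorted entries of an independent copy of $Y$. The distribution of $Y$ depends only on $n$ and $k$.
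\end{proof}

\subsection{The symmetric case}

\begin{lemma}\label{lem-sym}
If $A$ is an $n^{\times d}$-hypermatrix and $dk\leq n$, then $\M_{dk}^{\mathrm p}(A)$ determines $\M_k^*(A)$.
\end{lemma}

\begin{proof}
Apply Eq.~\eqref{eq-couple} once, with $K=dk$, to the indices of all $d$ directions together. Then $\M_k^*(A)$ is obtained by taking a uniform element of $\M_{dk}^{\mathrm p}(A)$ and listing its slices in direction $j$ according to the sorted $j$-th block of $k$ entries of $Y$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-main} and~\ref{thm-weighted}(a)}\label{sec-induction}

Draw $k$ independent uniform points in each of the $d$ directions, this time without sorting them. A \emph{$d$-dimensional statistic of size $k$} is the expectation $\Phi(A)$ of a fixed real function of the $d$ relative orders and the $k^d$ sampled entries of $A$. The relative orders are independent of the sorted samples, so $\Phi(A)$ is determined by $\M_k^*(A)$. Since samples may be ignored, a statistic of size $k$ is also a statistic of every larger size. We write $A^t=A(\cdot,\ldots,\cdot,t)$ for the slice of $A$ at $t$.

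\begin{lemma}\label{lem-compose}
Let $\Phi'$ be a $(d-1)$-dimensional statistic of size $k'$, and let $\Psi$ be a statistic of size $k$ and degree $l$. Then $\Phi(A):=\Psi\big(t\mapsto\Phi'(A^t)\big)$ is a $d$-dimensional statistic of size $\max\{k,lk'\}$.
\end{lemma}

\begin{proof}
Use the samples $t_1,\ldots,t_k$ of $\Psi$ in direction $d$. Each monomial of $\psi_\sigma$ gives a product $\prod_{s=1}^{m}\Phi'(A^{t_{u_s}})$ with $m\leq l$. In each of the other directions draw $l$ groups of $k'$ samples. Given $t_1,\ldots,t_k$, write the $s$-th factor as an expectation over the $s$-th groups. The groups are independent, so the product of these expectations is the expectation of the product. That product depends only on relative orders and sampled entries of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weighted}(a)]
Let $c$ be the constant of Theorem~\ref{thm-stat}. We prove the following by induction on $d\geq0$. For distinct weighted hypermatrices $A,B$ on the same grid, there is a statistic $\Phi$ of size at most $\sqrt n(\log n)^{5cd}$ such that $|\Phi|\leq1$ on all weighted hypermatrices on that grid and
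\[
|\Phi(A)-\Phi(B)|\geq\exp\big(-(\log n)^{1+cd}\big).
\]
For $d=0$ a hypermatrix is a single bit, and we take $\Phi(A)=A$.

Let $d\geq1$. Let $[h,h')$ be the first interval of the $d$-th partition on which the slices of $A$ and $B$ differ, and let $\Phi'$ be the statistic given by the induction hypothesis for $A^h$ and $B^h$. As $h'\geq h+1$, the functions $f(t)=\Phi'(A^t)$ and $g(t)=\Phi'(B^t)$ satisfy the hypotheses of Theorem~\ref{thm-stat} with $H=(\log n)^{1+c(d-1)}$. Take $\Psi$ from that theorem and $\Phi$ from Lemma~\ref{lem-compose}. The bound $|\Phi|\leq1$ and the required gap follow from Theorem~\ref{thm-stat}(a). Since $c\geq2$, the size of $\Phi$ is at most
\[
\sqrt n\,\max\big\{(\log n)^{5+5c(d-1)+c},\ (\log n)^{2+5c(d-1)}\big\}\leq\sqrt n\,(\log n)^{5cd}.
\]
This completes the induction, and part (a) follows for any $C\geq5c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
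Let $k=\lfloor\sqrt n(\log n)^{5cd}\rfloor$. We have just shown that $\M_k^*$ is injective on $n^{\times d}$-hypermatrices. By Lemmas~\ref{lem-nonsym} and~\ref{lem-sym}, together with the trivial bounds $\kappa_d(n),\kappa_d^{\mathrm p}(n)\leq n$, we get $\kappa_d(n)\leq k$ and $\kappa_d^{\mathrm p}(n)\leq dk$. As $d\leq(\log n)^d$, we may take $C=5c+1$.
\end{proof}

\section{Construction sketch of our statistic}\label{sec-sketch}

In Sections~\ref{sec-sketch}--\ref{sec-proof} we fix $n,H,f,g,h$ as in Theorem~\ref{thm-stat}; note that $H\geq2$. We translate the line so that the point $h$ becomes the origin. The original interval becomes $I'=[-h,n-h)\subset[-n,n]$, and every function on $I'$ is extended by zero to $\bbR$.

\subsection{Notations}

For $R>0$ and $\xi\in\bbR$, define the entire functions
\[
\gamma_R(z)=\frac{1}{\sqrt\pi R}\,e^{-z^2/R^2},\qquad \gamma_{R,\xi}(z)=\gamma_R(z)\,e^{i\xi z}.
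\]
For real $x,y,\lambda$ and $s\geq0$ we have the standard formulas
\begin{align}
|\gamma_{R,\xi}(x+iy)|&=\gamma_R(x)\,e^{y^2/R^2-\xi y},\label{eq-g1}\\
\int_\bbR e^{\lambda t}\gamma_R(x-t)\,dt&=e^{\lambda x+\lambda^2R^2/4},\label{eq-g2}\\
\int_{|t|\geq sR}\gamma_R(t)\,dt&\leq e^{-s^2}.\label{eq-g3}
\end{align}
For bounded $w$, the convolution $(w*\gamma_{R,\xi})(z)=\int_\bbR w(t)\gamma_{R,\xi}(z-t)\,dt$ is an entire function of $z$.

\begin{definition}
A \emph{filter} of \emph{width} $R$ and \emph{degree} $m\in\{1,2,3,4\}$ is an operator
\[
Tw(x)=\Re\Big(\omega\prod_{s=1}^m(w*\gamma_{R,\xi_s})(x)\Big),\qquad x\in\bbR,
\]
where $\omega\in\bbC$ and $|\omega|=\frac12$. The real numbers $\xi_1,\ldots,\xi_m$ are its \emph{frequencies}.
\end{definition}

Clearly $|w|\leq1$ implies $|Tw|\leq\frac12$.

\subsection{Idea of the construction}

We apply the same sequence of filters, of growing widths, to $f$ and to $g$, while keeping the outputs apart at the origin. Call $u,v:\bbR\to\bbR$ an \emph{$(L,G)$-pair} if they have the following three properties.

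\medskip
\textbf{Property A}: $|u|,|v|\leq\frac12$.

\medskip
\textbf{Property B}: $D=u-v$ extends to an entire function, and for all real $x,y$ and all $\lambda\geq0$,
\[
|D(x+iy)|\leq\exp\big(5y^2/L^2+\lambda x+\lambda^2L^2/2\big).
\]

\textbf{Property C}: $|D(0)|\geq e^{-G}$.

\medskip
With $\lambda=0$, Property B says that $D$ is smooth at scale $L$. With $\lambda=-x/L^2$, it gives $|D(x)|\leq e^{-x^2/2L^2}$ for $x<0$, so $D$ starts abruptly at the same scale. The construction has three steps.

\medskip
\textbf{Step 1.} A narrow filter $T_0$ turns $f,g$ into such a pair; see Lemma~\ref{lem-start}.

\medskip
\textbf{Step 2.} A filter of width $R$, with frequencies of order about $1/L$, turns an $(L,G)$-pair into an $(R,O(G))$-pair; see Lemma~\ref{lem-step}. Its frequencies nearly sum to zero, which makes the output smooth at scale $R$. Taking $R=L^2$, we reach the scale $\sqrt n$ after about $\log\log n$ filters. A last filter of width $n$ is then evaluated at the origin.

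\medskip
\textbf{Step 3.} Every kernel is replaced by a piecewise polynomial; see Lemma~\ref{lem-approx}. A deck knows the order of its samples, so a kernel in $x-t$ may use one polynomial for $t<x$ and another for $t>x$. The peak of the kernel then lies at an endpoint of the interval of approximation. As in the polynomials used for sequences \cite{KR,BEK}, degree about $\sqrt n$ resolves unit distances near an endpoint. At distance $R$ from the endpoint it resolves oscillations of wavelength $\sqrt R$, and this is why $R=L^2$ is affordable.

\section{Construction of the statistic}\label{sec-con}

\subsection{Construction of $T_0$}

Let $L_0=1/(2\sqrt H)$ and $T_0w=\frac12\,w*\gamma_{L_0}$.

\begin{lemma}\label{lem-start}
The functions $T_0f,T_0g$ form an $(L_0,2H)$-pair.
\end{lemma}

\begin{proof}
Property A is clear. Put $F=(f-g)/2$, so that $D=F*\gamma_{L_0}$. Since $|F|\leq1$ and $F(t)=0$ for $t<0$, we have $|F(t)|\leq e^{\lambda t}$ for all $\lambda\geq0$. Property B now follows from Eqs.~\eqref{eq-g1} and~\eqref{eq-g2}. On $[0,1)$ the function $F$ equals a constant $\Delta$ with $\frac12e^{-H}\leq|\Delta|\leq1$. By Eq.~\eqref{eq-g3},
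\[
|D(0)-\Delta/2|\leq2\int_1^\infty\gamma_{L_0}(t)\,dt\leq e^{-4H}.
\]
As $H\geq2$, we get $|D(0)|\geq\frac14e^{-H}-e^{-4H}\geq e^{-2H}$.
\end{proof}

\subsection{Local Fourier coefficients}

We need Hirschman's form of the three lines theorem \cite[Lemma 1.3.8]{Gra}. If $F$ is bounded and continuous on the strip $0\leq\Re\zeta\leq2\lambda$ and analytic inside it, then for every real $\xi_0$,
\begin{equation}\label{eq-hirsch}
\ln|F(\lambda+i\xi_0)|\leq\int_\bbR\frac{\ln|F(i\xi)|+\ln|F(2\lambda+i\xi)|}{4\lambda\cosh\big(\pi(\xi-\xi_0)/(2\lambda)\big)}\,d\xi.
\end{equation}
Set $c_1=5\cosh(12\pi)$. The next lemma says that the two functions of a pair differ at most frequencies of order $1/L$, even in a much wider window.

\begin{lemma}\label{lem-spectrum}
Let $u,v$ be an $(L,G)$-pair with $G\geq1$. Let $L\leq R\leq e^GL$ and $W=12\sqrt G/L$. Then the set
\[
Z=\big\{\xi\in[-W,W]:\ |((u-v)*\gamma_{R,\xi})(0)|\geq e^{-c_1G}\big\}
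\]
has measure greater than $3W/2$.
\end{lemma}

\begin{proof}
By rescaling we may assume $L=1$. Let $D=u-v$ and consider the entire function
\[
E(\zeta)=\int_\bbR D(t)\gamma_R(t)e^{-\zeta t}\,dt,
\]
so that $E(i\xi)=(D*\gamma_{R,\xi})(0)$. Let $\zeta=\lambda+i\xi$ with $\lambda\geq0$. Since $D$ is bounded on horizontal strips, we may move the line of integration to $\bbR-iy$. By Property B, Eq.~\eqref{eq-g1} and $R\geq1$, the integrand at $x-iy$ has modulus at most $\gamma_R(x)\exp(\lambda^2/2+6y^2-\xi y)$. The choice $y=\xi/12$ gives
\begin{equation}\label{eq-E}
|E(\lambda+i\xi)|\leq\exp(\lambda^2/2-\xi^2/24)\qquad(\lambda\geq0).
\end{equation}

From now on let $\lambda=\sqrt G$, so that $W=12\lambda$. By Fourier inversion, Property C and $R\leq e^G$,
\[
\Big|\int_\bbR E(\lambda+i\xi)\,d\xi\Big|=2\pi|D(0)|\gamma_R(0)\geq3e^{-2G}.
\]
By Eq.~\eqref{eq-E}, the range $|\xi|>W$ contributes at most $2e^{G/2}\cdot\frac{12}{W}e^{-6G}\leq e^{-2G}$. Hence some $\xi_0\in[-W,W]$ satisfies
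\[
|E(\lambda+i\xi_0)|\geq e^{-2G}/W\geq e^{-5G}.
\]

Apply Eq.~\eqref{eq-hirsch} to $F=e^{-2G}E$. By Eq.~\eqref{eq-E} we have $|F|\leq1$ on the strip, so both logarithms in the integrand are nonpositive. On $[-W,W]\setminus Z$ we have $\ln|F(i\xi)|\leq-c_1G$ and $|\xi-\xi_0|\leq24\lambda$. If this set had measure at least $W/2=6\lambda$, we would obtain
\[
-7G\leq\ln|F(\lambda+i\xi_0)|\leq-\frac{6\lambda\,c_1G}{4\lambda\cosh(12\pi)}=-\frac{15}{2}G,
\]
a contradiction.
\end{proof}

We next find a product of at most four coefficients whose frequencies nearly cancel and which still tells $u$ from $v$. This lemma plays the role of the linearity test in \cite{BVW}.

\begin{lemma}\label{lem-chain}
Let $a,b:[-W,W]\to\bbC$ satisfy $|a|,|b|\leq\frac12$, $a(-\xi)=\overline{a(\xi)}$ and $b(-\xi)=\overline{b(\xi)}$. Suppose that $|a-b|\geq\delta>0$ on a set $Z$ of measure greater than $3W/2$. Then for every positive integer $K$ there are $m\leq4$ and $\xi_1,\ldots,\xi_m\in[-W,W]$ such that
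\[
|\xi_1+\cdots+\xi_m|\leq\frac WK\qquad\text{and}\qquad\Big|\prod_{s=1}^m a(\xi_s)-\prod_{s=1}^m b(\xi_s)\Big|\geq\eta:=\frac{\delta^5}{100K}.
\]
\end{lemma}

\begin{proof}
Assume that the two products differ by less than $\eta$ whenever $m\leq4$ and $|\xi_1+\cdots+\xi_m|\leq W/K$. Note that $\delta\leq1$, and put $\mu=\delta^2/8$. For $\xi\in Z$, one of $|a(\xi)|^2$ and $|b(\xi)|^2$ is at least $2\mu$. By the assumption for the frequencies $\xi,-\xi$, they differ by less than $\eta\leq\mu$. So both are at least $\mu$.

Fix $\xi^*\in Z$. If $|\theta|\leq W$, then $Z$ and $\theta-Z$ lie in a common interval of length $3W$, so they intersect. Hence for $0\leq j<K$ we can write $j\xi^*/K=\xi_j'+\xi_j''$ with $\xi_j',\xi_j''\in Z$. Define
\[
\alpha_j=a(\xi_j')a(\xi_j''),\quad\beta_j=b(\xi_j')b(\xi_j'')\quad(0\leq j<K),\qquad\alpha_K=a(\xi^*),\quad\beta_K=b(\xi^*).
\]
All these numbers have modulus at least $\mu$. Put $\rho_j=\beta_j/\alpha_j$. Since $\xi_0'+\xi_0''=0$, the assumption gives $|\rho_0-1|\leq\eta/\mu$. For $0\leq j<K$ we have the identity
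\[
\rho_{j+1}-\rho_j=\frac{\beta_{j+1}\overline{\beta_j}-\alpha_{j+1}\overline{\alpha_j}}{\alpha_{j+1}\overline{\beta_j}}-\frac{\beta_j\overline{\beta_j}-\alpha_j\overline{\alpha_j}}{\alpha_j\overline{\beta_j}}.
\]
Each numerator is a difference of two products over at most four frequencies, whose sums are $\xi^*/K$ and $0$, respectively. Hence $|\rho_{j+1}-\rho_j|\leq2\eta/\mu^2$, and $|\rho_K-1|\leq3K\eta/\mu^2$. Therefore
\[
|a(\xi^*)-b(\xi^*)|=|\alpha_K|\,|\rho_K-1|\leq96K\eta/\delta^4<\delta,
\]
which contradicts $\xi^*\in Z$.
\end{proof}

\subsection{Construction of $T_j$, $1\leq j\leq J$}

Set $c_2=5c_1+10$.

\begin{lemma}\label{lem-step}
Let $u,v$ be an $(L,G)$-pair with $G\geq1$, and let $2L\leq R\leq e^GL$. Then there is a filter $T$ of width $R$, with frequencies of absolute value at most $12\sqrt G/L$, such that $Tu,Tv$ form an $(R,c_2G)$-pair.
\end{lemma}

\begin{proof}
Let $W=12\sqrt G/L$, $a(\xi)=(u*\gamma_{R,\xi})(0)$ and $b(\xi)=(v*\gamma_{R,\xi})(0)$. As $u,v$ are real, Property A and Lemma~\ref{lem-spectrum} allow us to apply Lemma~\ref{lem-chain} with
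\[
\delta=e^{-c_1G},\qquad K=\lceil WR\rceil\leq13\sqrt G\,e^G\leq e^{4G}.
\]
We obtain $\xi_1,\ldots,\xi_m\in[-W,W]$ with $|\xi_1+\cdots+\xi_m|\leq1/R$. Put $U_s=u*\gamma_{R,\xi_s}$, $V_s=v*\gamma_{R,\xi_s}$ and $P=\prod_sU_s-\prod_sV_s$. Choose $\omega$ with $|\omega|=\frac12$ and $\omega P(0)>0$, and let $T$ be the resulting filter. Property A is clear. Property C holds because
\[
Tu(0)-Tv(0)=\tfrac12|P(0)|\geq\frac{\delta^5}{200K}\geq e^{-c_2G}.
\]

For Property B, let $z=x+iy$, $\lambda\geq0$ and $Q_s=e^{y^2/R^2-\xi_sy}$. By Eq.~\eqref{eq-g1}, $|U_s(z)|,|V_s(z)|\leq Q_s/2$. By Property B for $u,v$ on the real line, Eqs.~\eqref{eq-g1} and~\eqref{eq-g2}, and $R\geq2L$,
\[
|U_s(z)-V_s(z)|\leq Q_s\,e^{\lambda x+\lambda^2L^2/2+\lambda^2R^2/4}\leq Q_s\,e^{\lambda x+\lambda^2R^2/2}.
\]
Since the frequencies nearly cancel,
\[
\prod_sQ_s\leq e^{4y^2/R^2+|y|/R}\leq e^{1/4}e^{5y^2/R^2}.
\]
Changing one factor at a time and using $m2^{1-m}\leq1$, we get
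\[
|P(z)|\leq e^{1/4}\exp\big(5y^2/R^2+\lambda x+\lambda^2R^2/2\big).
\]
The entire extension of $Tu-Tv$ is $\frac12\big(\omega P(z)+\overline{\omega P(\bar z)}\big)$. Property B follows because $|\omega|e^{1/4}<1$.
\end{proof}

We now fix the scales. Let
\[
J=\lfloor\log\log n\rfloor+1,\qquad L_j=n^{2^{j-J}}\quad(1\leq j\leq J),\qquad G_j=2c_2^{\,j}H\quad(0\leq j\leq J),\qquad M=G_J.
\]
Then $2\leq J\leq2\log\log n$, $2\leq L_1<4$, $L_j=L_{j-1}^2$ for $j\geq2$, and $L_J=n$. Since $c_2>100$, with $c_3=1+2\log c_2$ we have
\begin{equation}\label{eq-M}
\max\{1000H,\ 3^{J+2}\}\leq M\leq H(\log n)^{c_3}.
\end{equation}
The ratio $L_j/L_{j-1}$ lies in $[2,8\sqrt H]$ for $j=1$ and in $[2,\sqrt n]$ for $j\geq2$. In both cases it is at most $e^{2H}\leq e^{G_{j-1}}$.

Start from Lemma~\ref{lem-start} and apply Lemma~\ref{lem-step} for $j=1,\ldots,J-1$. This gives filters $T_j$ of width $L_j$ such that $T_j\cdots T_0f$ and $T_j\cdots T_0g$ form an $(L_j,G_j)$-pair. To the last pair apply Lemma~\ref{lem-spectrum} with $R=n$, and pick any $\xi\in Z$. Let $T_J$ be a filter of degree $1$ and width $n$ with the frequency $\xi$. For a suitable $\omega$,
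\begin{equation}\label{eq-gap}
|T_J\cdots T_0f(0)-T_J\cdots T_0g(0)|\geq\tfrac12e^{-c_1G_{J-1}}\geq e^{-M}.
\end{equation}

Every kernel $\gamma_{R,\xi}$ occurring in $T_0,\ldots,T_J$ satisfies
\begin{equation}\label{eq-kernel}
1/M\leq R\leq n\qquad\text{and}\qquad|\xi|\sqrt R\leq M.
\end{equation}
Indeed, $T_0$ has frequency $0$. For $T_j$ with $j\geq1$ we have $|\xi|\sqrt R\leq12\sqrt{G_{j-1}L_j}/L_{j-1}$, which is at most $68H$ for $j=1$ and at most $12\sqrt M$ for $j\geq2$.

\subsection{Polynomial kernels}

Put
\[
N=nM^2,\qquad r=\lceil M^5\sqrt n\,\rceil,\qquad\varepsilon=e^{-2M}.
\]

\begin{lemma}\label{lem-approx}
Suppose that $R,\xi$ satisfy Eq.~\eqref{eq-kernel}. Then there is a function $q:\bbR\to\bbC$, equal to a polynomial of degree at most $r$ on each of $(-\infty,0)$ and $[0,\infty)$, such that
\[
\int_{-N}^N|q(t)-\gamma_{R,\xi}(t)|\,dt\leq\varepsilon.
\]
If $R=n$, then $q$ can be taken to be a single polynomial of degree at most $r$.
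\end{lemma}

\begin{proof}
We use Bernstein's classical argument. Let $\Gamma$ be entire, and suppose that $|\Gamma(\cos\theta)|\leq Q$ whenever $|\Im\theta|\leq\tau$. Shifting the contour shows that the $s$-th Fourier coefficient of $\Gamma(\cos\theta)$ is at most $Qe^{-\tau|s|}$ in modulus. The partial sum over $|s|\leq r$ is even, so it is a polynomial of degree at most $r$ in $\cos\theta$. Hence $\Gamma$ is within $2Qe^{-\tau r}/\tau$ of a polynomial of degree at most $r$ on $[-1,1]$. We take $\tau=1/(2M^3\sqrt n)$ and check that $Q=e^{14}M$ is valid in each case.

For the interval $[0,N]$, substitute $z=\frac N2(1-\cos\theta)=N\sin^2(\theta/2)$. Write $\sqrt N\sin(\theta/2)=\sqrt R(\alpha+i\beta)$ with $\alpha,\beta$ real. If $|\Im\theta|\leq\tau$, then
\[
\sqrt R\,|\beta|\leq\sqrt N\sinh(\tau/2)\leq1/M.
\]
By Eq.~\eqref{eq-kernel}, this gives $|\beta|\leq1$ and $|\xi R\beta|\leq1$. Therefore
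\[
\Re\big(-z^2/R^2+i\xi z\big)=-\alpha^4+6\alpha^2\beta^2-\beta^4-2\xi R\alpha\beta\leq-\alpha^4+7\alpha^2+1\leq14,
\]
and $|\gamma_{R,\xi}(z)|\leq e^{14}/R\leq Q$. The interval $[-N,0]$ is treated in the same way, because $\gamma_{R,\xi}(-z)=\gamma_{R,-\xi}(z)$.

If $R=n$, we treat the whole interval $[-N,N]$ at once by substituting $z=N\cos\theta$. Then $|\Im z|\leq N\sinh\tau\leq\sqrt n/M$, and Eqs.~\eqref{eq-g1} and~\eqref{eq-kernel} give $|\gamma_{n,\xi}(z)|\leq e^2\leq Q$.

In both cases the integral in the lemma is at most
\[
4NQe^{-\tau r}/\tau\leq8e^{14}M^6n^{3/2}e^{-M^2/2}\leq\varepsilon,
\]
since $n\leq e^M$ and $M\geq1000$.
\end{proof}

Let $I=[-N/2,N/2]$, an interval of length $N$ containing $I'$. For each filter $T_j$, with its own $\omega$ and kernels, take the approximations $q_1,\ldots,q_m$ from Lemma~\ref{lem-approx} and define
\[
\widetilde T_jw(x)=\Re\Big(\omega\prod_{s=1}^m\int_Iw(t)\,q_s(x-t)\,dt\Big),\qquad x\in I.
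\]
For $\widetilde T_J$ we use a single polynomial. Finally, define
\[
\Psi(w)=\widetilde T_J\cdots\widetilde T_1\widetilde T_0w(0).
\]

\section{Proof of Theorem~\ref{thm-stat}}\label{sec-proof}

We verify the two parts of Theorem~\ref{thm-stat} for the functional $\Psi$ in turn.

\subsection{Large gap}

\begin{lemma}\label{lem-gap}
If $|w|\leq1$, then $|\Psi(w)|\leq1$. Moreover, $|\Psi(f)-\Psi(g)|\geq e^{-2M}$.
\end{lemma}

\begin{proof}
Let $w_{-1}=\widetilde w_{-1}=w$, $w_j=T_jw_{j-1}$ and $\widetilde w_j=\widetilde T_j\widetilde w_{j-1}$. For $-1\leq j\leq J$, put
\[
I_j=\{x:|x|\leq(J-j)nM\},\qquad\varepsilon_j=(3^{j+2}-3)\varepsilon.
\]
By Eq.~\eqref{eq-M}, each $I_j$ lies in $I$. We show by induction that $|\widetilde w_j|\leq1$ on $I$ and $|\widetilde w_j-w_j|\leq\varepsilon_j$ on $I_j$. This is trivial for $j=-1$.

Let $j\geq0$. For $x,t\in I$ we have $|x-t|\leq N$. So each integral in $\widetilde w_j(x)$ has modulus at most $1+\varepsilon$, and $|\widetilde w_j(x)|\leq\frac12(1+\varepsilon)^4\leq1$. Now let $x\in I_j$, and compare
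\[
\int_I\widetilde w_{j-1}(t)\,q_s(x-t)\,dt\qquad\text{with}\qquad\int_\bbR w_{j-1}(t)\,\gamma_{L_j,\xi_s}(x-t)\,dt.
\]
Replacing $q_s$ by $\gamma_{L_j,\xi_s}$ changes the first integral by at most $\varepsilon$. After that, the points with $|x-t|\leq nM$ lie in $I_{j-1}$ and contribute at most $\varepsilon_{j-1}$ to the difference. By Eq.~\eqref{eq-g3} and $L_j\leq n$, the other points contribute at most $2e^{-M^2}\leq\varepsilon$. Hence
\[
|\widetilde w_j(x)-w_j(x)|\leq\tfrac12\cdot4(1+\varepsilon)^3(\varepsilon_{j-1}+2\varepsilon)\leq3(\varepsilon_{j-1}+2\varepsilon)=\varepsilon_j.
\]

Taking $j=J$, we get $|\Psi(w)|\leq1$ and $|\Psi(w)-w_J(0)|\leq Me^{-2M}$. By Eq.~\eqref{eq-gap},
\[
|\Psi(f)-\Psi(g)|\geq e^{-M}-2Me^{-2M}\geq e^{-2M}.\qedhere
\]
\end{proof}

\subsection{Small size and low degree}

\begin{lemma}\label{lem-size}
As a functional of $w:I'\to\bbR$, $\Psi$ is a statistic of size at most $8^J(r+1)$ and degree at most $4^{J-1}$.
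\end{lemma}

\begin{proof}
We first draw the samples from the larger interval $I$. A \emph{rooted statistic} of size $k$ and degree $l$ is an operator
\[
\Theta w(x)=\E\,\phi_\sigma\big(w(x),w(t_1),\ldots,w(t_k)\big),\qquad x\in I,
\]
where $t_1,\ldots,t_k$ are independent and uniform in $I$, $\sigma$ is the relative order of $x,t_1,\ldots,t_k$, and each $\phi_\sigma$ is a complex polynomial of degree at most $l$. The identity operator has size $0$ and degree $1$. Linear combinations and real parts do not increase the size or the degree, since $w$ is real. In a product, the sizes add and the degrees add, as we see by giving each factor its own samples.

Let $q$ be as in Lemma~\ref{lem-approx}, and let $t$ be uniform in $I$. Then $\int_I\Theta w(t)\,q(x-t)\,dt$ is a linear combination, with constant coefficients, of
\[
\E\Big[\Theta w(t)\,\mathbf 1_{t<x}\Big(\frac{x-t}{N}\Big)^p\Big]\qquad\text{and}\qquad\E\Big[\Theta w(t)\,\mathbf 1_{t>x}\Big(\frac{t-x}{N}\Big)^p\Big],\qquad0\leq p\leq r.
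\]
Here $(|x-t|/N)^p$ is the probability that $p$ further samples all fall between $t$ and $x$. So this integral is a rooted statistic of size $k+r+1$ and degree $l$. By induction on $j$, the operator $\widetilde T_j\cdots\widetilde T_0$ is a rooted statistic of size $8^j(r+1)$ and degree $4^j$ for $0\leq j\leq J-1$.

In the last filter, $q(0-t)$ is a single polynomial of degree at most $r$ in $(t+N/2)/N$. This ratio is the probability that a further sample falls to the left of $t$, so no comparison with the origin is needed. Thus $\Psi$ is a statistic with samples in $I$, of size at most $8^J(r+1)$ and degree at most $4^{J-1}$.

It remains to pass from $I$ to $I'$. Condition on which samples fall outside $I'$ and on their positions. The function $w$ vanishes at those samples. The remaining samples are independent and uniform in $I'$, and their relative order determines the relative order of all the samples. So the conditional expectation is a statistic with samples in $I'$, of no larger size or degree. It takes only finitely many forms, and averaging them completes the proof.
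\end{proof}

We have $2^{J-1}\leq\log n$ and $\log n\geq2$. Hence $4^{J-1}\leq(\log n)^2$, and by Eq.~\eqref{eq-M},
\[
8^J(r+1)\leq16(\log n)^3M^5\sqrt n\leq\sqrt n\,H^5(\log n)^{5c_3+7},\qquad2M\leq H(\log n)^{c_3+1}.
\]
So Lemmas~\ref{lem-gap} and~\ref{lem-size} prove Theorem~\ref{thm-stat} with $c=5c_3+7$.

\section{A lower bound for weighted hypermatrices}\label{sec-lower}

The cut points below are Uhrig's pulse times \cite{Uhrig}, and the Fourier argument is that of Yang and Liu \cite{YL}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm-weighted}(b)]
It is enough to treat $d=1$, because the example can be extended to be constant in the other directions. Let $K=k+1\leq\sqrt n$ and $t(\theta)=\frac n2(1-\cos\theta)$. Cut $[0,n)$ at the points $t(s\pi/K)$, $0<s<K$. For $0\leq s<K$, the interval starting at $t(s\pi/K)$ has length
\[
n\sin\frac{(2s+1)\pi}{2K}\,\sin\frac{\pi}{2K}\geq n\sin^2\frac{\pi}{2K}\geq\frac{n}{K^2}\geq1,
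\]
so this is a grid. Let $A$ take the values $1,0,1,\ldots$ on successive intervals, and let $B=1-A$. With $F(\theta)=\operatorname{sgn}\sin K\theta$, we have $A(t(\theta))=\frac12(1+F(\theta))$ and $B(t(\theta))=\frac12(1-F(\theta))$ for almost all $\theta\in[0,\pi]$.

Substitute $t=t(\theta)$ and expand the products. The probability of any word under $\M_k^*(A)$ becomes a linear combination of the integrals
\begin{equation}\label{eq-iter}
\int_{0<\theta_1<\cdots<\theta_k<\pi}\ \prod_{s=1}^kF(\theta_s)^{\epsilon_s}\sin\theta_s\ d\theta_1\cdots d\theta_k,\qquad\epsilon\in\{0,1\}^k.
\end{equation}
For $B$ we get the same combination with $-F$ in place of $F$. Writing $\nu_s=\epsilon_1+\cdots+\epsilon_s$, we must therefore show that the integral \eqref{eq-iter} vanishes when $\nu_k$ is odd. It equals $P_k(\pi)$, where
\[
P_0=1,\qquad P_s(\theta)=\int_0^\theta P_{s-1}(\varphi)F(\varphi)^{\epsilon_s}\sin\varphi\,d\varphi.
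\]
We claim that for $0\leq s\leq k$, the function $P_s$ is $2\pi$-periodic, satisfies $P_s(-\theta)=(-1)^{\nu_s}P_s(\theta)$, and has all its Fourier frequencies in
\[
\Lambda_s=\{pK+q:\ p,q\in\bbZ,\ p\equiv\nu_s\ (\mathrm{mod}\ 2),\ |q|\leq s\}.
\]

This is clear for $s=0$. The function $F$ is odd, and its frequencies are odd multiples of $K$. By induction, the integrand defining $P_s$ has frequencies in $\Lambda_s$ and parity $(-1)^{\nu_s+1}$. Its mean is zero: if $\nu_s$ is even then the integrand is odd, and if $\nu_s$ is odd then $0\notin\Lambda_s$ because $s<K$. Hence $P_s$ is periodic, has the stated parity, and has frequencies in $\Lambda_s\cup\{0\}$. If $\nu_s$ is even then $0\in\Lambda_s$, and otherwise $P_s$ is odd and has no constant term. The claim follows.

When $\nu_k$ is odd, $P_k$ is continuous, odd and $2\pi$-periodic, so $P_k(\pi)=0$.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

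We have shown that decks and principal decks of order $\sqrt n(\log n)^{O(d)}$ determine all $n^{\times d}$-hypermatrices, which answers \cite[Problem 1]{ZZ}. For weighted hypermatrices the threshold is $n^{1/2+o(1)}$ in every fixed dimension. We were not able to remove the logarithmic factor. It arises because each direction needs about $\log\log n$ filters, and each filter multiplies the degree and the logarithm of the gap by constants.

\begin{problem}
Is $\kappa_d(n)=O_d(\sqrt n)$ for every $d\geq2$?
\end{problem}

For ordinary hypermatrices we do not know whether the exponent $1/2$ is optimal, since the intervals in Section~\ref{sec-lower} generally have irrational lengths. Theorem~\ref{thm-weighted}(b) does show that a proof of a smaller exponent must use some property of the unit grid that fails for general grids.

\begin{problem}
Is there an $\alpha<1/2$ with $\kappa_d(n)=O_d(n^\alpha)$, even for $d=1$?
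\end{problem}

Finally, our argument treats the directions separately, so it applies to hypermatrices of any shape. The corresponding corollary in \cite{ZZ} requires the shortest side to be $\Omega(n^{d/(d+1)})$, where $n$ is the longest side. No such condition is needed here.

\begin{corollary}
Let $n_1,\ldots,n_d\geq4$ and $n=\max_jn_j$. Every binary $n_1\times\cdots\times n_d$-hypermatrix is determined by the multiset of its $k_1\times\cdots\times k_d$-subhypermatrices, where
\[
k_j=\min\big\{n_j,\ \lfloor\sqrt{n_j}\,(\log n)^{Cd}\rfloor\big\}.
\]
\end{corollary}

\begin{proof}
Run the induction of Section~\ref{sec-induction}, counting the samples in each direction separately. In direction $j$, apply Theorem~\ref{thm-stat} with $n_j$ in place of $n$ and with $H=(\log n)^{1+c(j-1)}$. This uses at most $\sqrt{n_j}(\log n)^{5cj}$ samples in direction $j$, and each later direction multiplies that number by at most $(\log n)^2$. So at most $\sqrt{n_j}(\log n)^{5cd}$ samples are used in direction $j$. Now argue as in Lemma~\ref{lem-nonsym}, taking $S=[n_j]$ and $Y=X$ in every direction with $k_j=n_j$.
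\end{proof}

\end{document}
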